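\documentclass[11pt]{amsart}

\usepackage{amsmath,amssymb,amsfonts,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\F}{\mathbb F}
\newcommand{\DD}{\mathsf D}
\newcommand{\dd}{\mathsf d}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\bdot}{\boldsymbol{\cdot}}

\begin{document}

\title[The large Davenport constant of minimal non-abelian $p$-groups]{The large Davenport constant of minimal non-abelian $p$-groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $G$ be a finite group. A sequence over $G$ is product-one if its terms multiply to the identity in some order. The large Davenport constant $\mathsf D(G)$ is the greatest length of a product-one sequence that cannot be partitioned into two nonempty product-one sequences. For abelian $p$-groups, it was found by Olson in 1969. For minimal non-abelian $p$-groups, Grynkiewicz gave an upper bound in 2013, but the exact value has remained open even for the two such groups of order $p^3$ with $p\geq 5$. We determine $\mathsf D(G)$ for every minimal non-abelian $p$-group of odd order. In particular, it equals $3p-1$ for the Heisenberg group of order $p^3$, and $p^m+p$ for the modular group of order $p^{m+1}$. It follows that every non-abelian $p$-group satisfies $\mathsf D(G)\leq \frac{p+1}{p^2}|G|$, and this constant is best possible for each $p$.
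\end{abstract}

\maketitle

\section{Introduction}

Let $G$ be a finite group with center $Z(G)$ and commutator subgroup $G'$, and let $C_n$ be a cyclic group of order $n$. A \emph{sequence} over $G$ is a finite unordered list
$$S=g_1\bdot\ldots\bdot g_k$$
of elements of $G$, which need not be distinct. It is \emph{product-one} if some ordering of its terms has product $1$, and \emph{product-one free} if no nonempty subsequence is product-one. A nonempty product-one sequence is \emph{minimal} if it cannot be partitioned into two nonempty product-one sequences.

The \emph{small Davenport constant} $\dd(G)$ is the greatest length of a product-one free sequence, and the \emph{large Davenport constant} $\DD(G)$ is the greatest length of a minimal product-one sequence. One always has $\DD(G)\geq \dd(G)+1$, with equality for abelian groups. Olson \cite{Olson} showed that
$$\DD(C_{q_1}\oplus\ldots\oplus C_{q_r})=1+\sum_{i=1}^r(q_i-1)$$
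whenever the $q_i$ are powers of one prime.

In a non-abelian group, deleting a product-one subsequence from a product-one sequence need not leave a product-one sequence, so knowing $\dd(G)$ does not give $\DD(G)$. Geroldinger and Grynkiewicz \cite{DavI} determined $\DD(G)$ for the groups with a cyclic subgroup of index two, and Grynkiewicz \cite{DavII} did so for the non-abelian groups of order $pq$. Related inverse problems are treated in \cite{OhZhong} and \cite{ABR}. Cziszter, Domokos and Sz\"oll\H{o}si \cite{CDS} computed both constants for all groups of order less than $32$, in order to compare them with the Noether number of invariant theory.

The first $p$-groups beyond Olson's Theorem are the \emph{minimal non-abelian} ones, that is, the non-abelian groups all of whose proper subgroups are abelian. For odd $p$, R\'edei \cite{Redei} showed that these are the groups
\begin{align*}
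M_p(m,n)&=\la a,b:\; a^{p^m}=b^{p^n}=1,\ [a,b]=a^{p^{m-1}}\ra &&(m\geq 2,\ n\geq 1),\\
H_p(m,n)&=\la a,b,z:\; a^{p^m}=b^{p^n}=z^p=1,\ [a,b]=z \text{ central}\ra &&(m\geq n\geq 1),
\end{align*}
of orders $p^{m+n}$ and $p^{m+n+1}$. Here $H_p(1,1)$ is the Heisenberg group over $\F_p$, and $M_p(m,1)$ is the modular group. The best upper bounds for these groups that we know of are the following.

\begin{theorem}[\cite{DavII}, Corollary 3.4 and Theorem 4.1]\label{thm-old}
Let $G$ be a non-abelian $p$-group. Then $\DD(G)\leq \frac{p^2+2p-2}{p^3}|G|$. If $G$ is minimal non-abelian, then $\DD(G)\leq \dd(G)+p$.
\end{theorem}

Volkmann \cite{Volkmann} recently proved that $\dd(H_p(1,1))=3p-3$, and Qu and Wang \cite{QuWang} then determined the Gao constant of this group. Volkmann's result, Theorem \ref{thm-old} and an example from \cite{DavII} give
$$3p-2\leq \DD(H_p(1,1))\leq 4p-3\quad\text{and}\quad p^2+p\leq \DD(M_p(2,1))\leq p^2+2p-2.$$
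For $p=3$, the values are $8$ and $12$ by \cite{CDS}. We close both gaps for every odd prime, and do the same for all the other groups in R\'edei's list.

\begin{theorem}\label{thm-main}
Let $p$ be an odd prime. Then
$$\DD(M_p(m,n))=p^m+p^n\quad\text{and}\quad \DD(H_p(m,n))=p^m+p^n+p-1.$$
In particular, the Heisenberg group of order $p^3$ has large Davenport constant $3p-1$.
\end{theorem}

This yields the optimal constant in Theorem \ref{thm-old}.

\begin{corollary}\label{cor-sharp}
If $G$ is a non-abelian $p$-group, then $\DD(G)\leq \frac{p+1}{p^2}|G|$. For every prime $p$, equality holds for a group of order $p^3$.
\end{corollary}

The two formulas in Theorem \ref{thm-main} are instances of one statement. Following Baer \cite{Baer}, a group $G$ of odd order and class two becomes an abelian group $G^+$ under the operation $g+h=gh[g,h]^{-1/2}$. Olson's Theorem gives $\dd(G^+)$. We write $G^p$ for the subgroup generated by the $p$-th powers.

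\begin{theorem}\label{thm-general}
Let $p$ be an odd prime and let $G$ be a finite $p$-group with $|G:Z(G)|=p^2$. If $G$ is minimal non-abelian, or if $G'\leq G^p$, then
$$\DD(G)=\dd(G^+)+2.$$
\end{theorem}

As in \cite{DavI,DavII}, the proof sets aside terms whose orderings already produce a full coset of $G'$. Doing so directly costs about $p$ terms, which is the loss in Theorem \ref{thm-old}. To avoid this loss, we count the partitions of a long minimal product-one sequence modulo $p$, using Olson's identity in the group algebra of $G^+$. (Signed counts of this kind were applied to the small Davenport constant of certain $3$-groups in \cite{Volkmann27}.) One congruence produces a partition with a short non-commuting side, and a second bounds the length of that side. The other side is then an extremal configuration in $G/G'$, and we exclude each of the three forms it can take.

\section{Preliminaries}\label{sec2}

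Throughout, $p$ is an odd prime. We write $|S|$ for the length of a sequence $S$, \ $S\bdot T$ for concatenation, and $g^{[k]}$ for $k$ copies of $g$. The terms of a sequence are regarded as labelled, so that we may use set notation for its subsequences. Over an abelian group, $\sigma(S)$ is the sum of the terms of $S$, and $\Sigma_0(S)$ is the set of sums of all subsequences, including the empty one. There we say \emph{zero-sum} in place of product-one.

We use two standard facts about cyclic groups (see \cite[Chapter 5]{GHK}). The Cauchy--Davenport Theorem states that $|A+B|\geq\min\{p,|A|+|B|-1\}$ for nonempty $A,B\subseteq \F_p$. A minimal zero-sum sequence of length $k$ over $C_k$ consists of $k$ copies of one generator.

\medskip

Let $E$ be a finite abelian $p$-group. Denote the standard basis of the group algebra $\F_p[E]$ by $(\xi^g)_{g\in E}$, and let $I$ be the ideal generated by all $1-\xi^g$. For $g,h\in E$ and $\lambda\in\mathbb Z$, we have
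\begin{equation}\label{eq-ideal}
1-\xi^{ph}=(1-\xi^h)^p\in I^p\quad\text{and}\quad 1-\xi^{\lambda g+ph}\equiv \lambda(1-\xi^g)\mod I^2.
\end{equation}
For a sequence $U$ over $E$, put
$$\Phi(U)=\prod_{g\in U}(1-\xi^g)=\sum_{W\subseteq U}(-1)^{|W|}\xi^{\sigma(W)}.$$

\begin{theorem}[\cite{Olson}]\label{thm-olson}
If $E=C_{q_1}\oplus\ldots\oplus C_{q_r}$ is a $p$-group, then $\dd(E)=\sum_{i=1}^r(q_i-1)$ and $I^{\dd(E)+1}=0$.
\end{theorem}

We note two consequences. If $U$ is zero-sum free of length $\dd(E)$, then $\Phi(U)$ has constant coefficient $1$ and is annihilated by $I$, whence
\begin{equation}\label{eq-full}
\Phi(U)=\sum_{h\in E}\xi^h\quad\text{and}\quad \Sigma_0(U)=E.
\end{equation}
If $E_0\leq E$ has index $p$, then its invariants arise from those of $E$ by dividing one $q_i$ by $p$. Thus
\begin{equation}\label{eq-index}
\dd(E_0)\leq \dd(E)-(p-1),
\end{equation}
and when $r=2$, equality forces $E_0$ to be cyclic.

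\medskip

From now on, $G$ is a finite $p$-group whose center $Z$ has index $p^2$. Then $V=G/Z\cong\F_p^2$, and $G'=\la z\ra$ is central of order $p$. The addition of $G^+$ agrees with the multiplication of $G$ on commuting elements, and $G^+/G'=G/G'$. All sums of elements of $G$ are taken in $G^+$. The rule $[g,h]=z^{\omega(g,h)}$ defines a nondegenerate alternating form $\omega$ on $V$, and
\begin{equation}\label{eq-product}
g_1g_2\cdots g_k=\sum_{i=1}^kg_i+\Big(\frac12\sum_{i<j}\omega(g_i,g_j)\Big)z.
\end{equation}
A \emph{line} is a one-dimensional subspace of $V$. The maximal abelian subgroups of $G$ are the preimages of the lines, and they have index $p$ in both $G$ and $G^+$.

For $G=M_p(m,n)$, we have $G^+\cong C_{p^m}\oplus C_{p^n}$ and $G'\leq G^p=pG^+$. For $G=H_p(m,n)$, we have
\begin{equation}\label{eq-H}
G^+\cong C_{p^m}\oplus C_{p^n}\oplus C_p\quad\text{and}\quad Z=pG^+\oplus G'.
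\end{equation}

\begin{definition}
Let $Y$ be a sequence over $G$ or over $V$. We let $\Omega(Y)\subseteq\F_p$ be the set of values of $\frac12\sum_{i<j}\omega(g_i,g_j)$ over all orderings $(g_1,\ldots,g_k)$ of $Y$. We call $Y$ \emph{mixed} if $\omega(g,h)\neq 0$ for two of its terms, and \emph{commutative} otherwise. A sequence $Y$ over $G$ is \emph{balanced} if $\sigma(Y)\in G'$.
\end{definition}

The set $\Omega(Y)$ depends only on the images in $V$ of the noncentral terms. Reversing an ordering shows that $\Omega(Y)=-\Omega(Y)$. By \eqref{eq-product}, a sequence $Y$ over $G$ is product-one if and only if $\sigma(Y)\in\Omega(Y)z$. Finally, every line misses at least two terms of a mixed zero-sum sequence over $V$, so such a sequence stays mixed when any one term is removed.

\section{Proof of the main result}

We begin by estimating $\Omega$. Part (a) of the next lemma is due to Volkmann \cite[Theorem 3.2]{Volkmann}. We include a proof because we also need the case of equality. For $p$ terms on a coset of a line, the case of equality goes back to \cite{GHNP}.

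\begin{lemma}\label{lem-omega}
Let $Y$ be a mixed zero-sum sequence of $k$ nonzero terms from $V$.
\begin{itemize}
\item[(a)] $|\Omega(Y)|\geq\min\{p,k-1\}$.
\item[(b)] If $Y$ is a minimal zero-sum sequence, $k\leq p$ and $|\Omega(Y)|=k-1$, then some term of $Y$ has multiplicity $k-2$.
\end{itemize}
\end{lemma}

\begin{proof}
If $Y'$ arises from $Y$ by replacing a subsequence $W$ with the single term $\sigma(W)$, then keeping the terms of $W$ adjacent shows that
\begin{equation}\label{eq-merge}
\Omega(W)+\Omega(Y')\subseteq\Omega(Y).
\end{equation}

We use induction on $k$. Suppose first that $Y=y\bdot y'\bdot W$ with all terms of $W$ on one line, as is always so for $k=3$. Placing any subsequence of $W$ before $y$ and the rest after it shows that $|\Omega(Y)|\geq|\Sigma_0(W)|$. By the Cauchy--Davenport Theorem, this is at least $\min\{p,k-1\}$, and it is at least $\min\{p,k\}$ if $W$ has terms $u\neq\pm v$. In (b), minimality rules out $u=-v$, so all terms of $W$ are equal.

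Now suppose that every line misses at least three terms. For linearly independent terms $x$ and $y$, let $Y_{xy}$ be obtained by replacing them with $x+y$. This is again a mixed zero-sum sequence of nonzero terms, and \eqref{eq-merge} gives $|\Omega(Y)|\geq\min\{p,|\Omega(Y_{xy})|+1\}$. This proves (a). We finish by showing that the hypotheses of (b) cannot hold in this case. Assume they do. Then $p\geq k\geq 4$, so $p\geq 5$.

If $k=4$, then $Y=u\bdot v\bdot w\bdot x$ has pairwise independent terms. Let $c_1,c_2,c_3\in\Omega(u\bdot v\bdot w)$ come from the three cyclic shifts of $(u,v,w)$. Their pairwise sums are $\omega(u,v)$, $\omega(v,w)$ and $\omega(w,u)$. Their pairwise differences are, up to sign, $\omega(u,x)$, $\omega(v,x)$ and $\omega(w,x)$. None of these vanishes, so the elements $\pm c_i$ give $|\Omega(Y)|\geq 5$, a contradiction.

Let $k\geq5$. Each $Y_{xy}$ is minimal with $|\Omega(Y_{xy})|=k-2$, so by induction it has a term of multiplicity $k-3$. This term is independent of both $x$ and $y$, since otherwise a line would contain $k-2$ terms of $Y$. It occurs at least $k-4\geq 1$ times in $Y$. Take $x$ of greatest multiplicity in $Y$. By what was just said, there is a term $y$ independent of $x$ with multiplicity at least $k-4$. Let $w$ have multiplicity $k-3$ in $Y_{xy}$.

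If $w\neq x+y$, then both $w$ and $x$ occur $k-3$ times in $Y$. Thus $2(k-3)+(k-4)\leq k$, so $k=5$. But then $|\Omega(Y)|\geq|\Omega(x^{[2]}\bdot w^{[2]})|=5$. If $w=x+y$, then $\Omega(x\bdot y\bdot w)=\{\pm\frac12,\pm\frac32\}\,\omega(x,y)$ has four elements. Replacing these three terms by $2w$ leaves a mixed sequence, as the line through $w$ misses at least three terms of $Y$. Now \eqref{eq-merge} and (a) give $|\Omega(Y)|\geq 4+(k-3)-1=k$. Both cases are contrary to hypothesis.
\end{proof}

By Lemma \ref{lem-omega}(a),
\begin{equation}\label{eq-flex}
\text{a mixed balanced sequence with more than $p$ noncentral terms is product-one.}
\end{equation}
This gives the lower bound.

\begin{lemma}\label{lem-lower}
$\DD(G)\geq\dd(G^+)+2$.
\end{lemma}

\begin{proof}
Take a basis $(e_1,\ldots,e_r)$ of $G^+$, with $e_i$ of order $q_i$. Index it so that $e_1$ has least order among the noncentral basis elements, and $e_2$ has least order among those not commuting with $e_1$. By this choice, we may subtract multiples of $e_1$ and $e_2$ from $e_3,\ldots,e_r$ so as to make them central without increasing their orders. The result is still a basis. Write
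$$z=\alpha\tfrac{q_1}{p}e_1+\beta\tfrac{q_2}{p}e_2+z'\quad\text{with }z'\in\la e_3,\ldots,e_r\ra.$$
If $p\nmid\alpha$, replace $e_1$ by $\alpha e_1+\beta\frac{q_2}{q_1}e_2$. In either case, $z$ now has coordinate zero at one of $e_1,e_2$. Call this basis element $b$, and let $q$ be its order. The other basis elements commute and span a subgroup $A_0$ of $G^+$ containing $z$.

Let $U$ consist of $q_i-1$ copies of each $e_i\neq b$, together with the sum of these $e_i$. It is a minimal zero-sum sequence of length $\dd(A_0)+1$. The sequence
$$S=U\bdot b^{[q-1]}\bdot(b+z)$$
has length $\dd(G^+)+2$ and is product-one by \eqref{eq-flex}. A balanced subsequence contains all or none of the last $q$ terms. Hence, in a partition of $S$ into two nonempty product-one sequences, one part lies in $U$ and so equals $U$. The other part then has product $z$ in every order, which is absurd. Thus $S$ is minimal.
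\end{proof}

For the upper bound, we assume that $G'\leq G^p$ or $G=H_p(m,n)$. Put $d=\dd(G^+)$. In Lemmas \ref{lem-spread}--\ref{lem-typeIII}, we fix a minimal product-one sequence $S$ with
$$|S|\geq d+3,$$
and work towards a contradiction. Write $S=C\bdot T$, where $C$ consists of the central terms. Since $|S|>d+1$, the sequence $T$ is mixed. Deleting a central product-one subsequence from $S$ would leave a product-one sequence, so $C$ is zero-sum free. Hence $|C|\leq d-2(p-1)$ by \eqref{eq-index}, and $|T|\geq 2p+1$.

Let $P(h)$ be the coefficient of $\xi^h$ in $\Phi(C)\in\F_p[G^+]$. Then $P(0)=1$, and passing to complements in $C$ gives $P(\sigma(C)-h)=(-1)^{|C|}P(h)$. For $Y\subseteq T$, define
$$P_Y:\F_p\to\F_p,\qquad P_Y(c)=P(cz-\sigma(Y)).$$
Thus $P_Y(c)$ is a signed count of the $C'\subseteq C$ with $\sigma(Y\bdot C')=cz$.

\begin{definition}
A subsequence $Y\subseteq T$ is \emph{admissible} if $P_Y$ is not identically zero. It is \emph{large} if it is mixed and $|Y|>p$. It is \emph{small} if it is mixed, admissible and $|Y|\leq p$.
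\end{definition}

Admissibility depends only on $\sigma(Y)+G'$, and it implies $\sigma(Y)\in Z$. Balanced subsequences of $T$ are admissible, since $P(0)=1$. As $S$ is balanced, the symmetry of $P$ shows that $Y$ is admissible if and only if $T\setminus Y$ is.

\begin{lemma}\label{lem-spread}
The following hold.
\begin{itemize}
\item[(a)] Every maximal abelian subgroup misses more than $p$ terms of $T$. Hence $T\setminus Y$ is large if $|Y|\leq p$, and also if $Y$ is commutative and $T\setminus Y$ is mixed.
\item[(b)] If $Y\subseteq T$ is nonempty and $T\setminus Y$ is large, then $P_Y$ vanishes on $\Omega(Y)$.
\item[(c)] If $Y$ is admissible and large, then $T\setminus Y$ is commutative or small.
\end{itemize}
\end{lemma}

\begin{proof}
(a): Suppose that $A$ misses at most $p$ terms. Together with further terms of $T$, these form a mixed subsequence $W\subseteq T$ of length $p+1$. The rest of $S$ lies in $A$ and has length at least $d-p+2>\dd(A)$, so it has a nonempty product-one subsequence. The complement of the latter is balanced and contains $W$, so it is product-one by \eqref{eq-flex}. This contradicts the minimality of $S$. The second assertion follows, using $|T|\geq 2p+1$.

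(b): If $P_Y(c)\neq0$ with $c\in\Omega(Y)$, then $Y\bdot C'$ is product-one for some $C'\subseteq C$. So is its complement in $S$, by \eqref{eq-flex}, which is again a contradiction.

(c): We have $\Omega(Y)=\F_p$ by Lemma \ref{lem-omega}(a). By (b), the admissible sequence $T\setminus Y$ is therefore not large.
\end{proof}

The next lemma contains the two congruences on which the proof rests. Set
$$t=1\quad\text{if }G'\leq G^p,\qquad t=p-|C|\quad\text{if }G=H_p(m,n).$$
A small sequence is called \emph{maximal} if it is not properly contained in another one.

\begin{lemma}\label{lem-count}
The following hold.
\begin{itemize}
\item[(a)] $T$ has a small subsequence.
\item[(b)] If $K$ is a maximal small subsequence and $P_K$ has exactly $j$ zeros, then
$$|K|-1\leq|\Omega(K)|\leq j\leq t-1.$$
In particular, every small subsequence has length at most $t$.
\end{itemize}
\end{lemma}

\begin{proof}
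(a): Choose non-commuting terms $a,b\in T$. By Theorem \ref{thm-olson}, $\Phi(S\setminus\{a,b\})=0$ in $\F_p[G^+]$. Taking the constant coefficient gives
$$\sum_{Y\subseteq T\setminus\{a,b\}}(-1)^{|Y|}P_Y(0)=0.$$
The empty sequence contributes $1$, so $P_Y(0)\neq0$ for some nonempty $Y$ with $T\setminus Y$ mixed. If $Y$ were commutative, then $\Omega(Y)=\{0\}$, contrary to Lemma \ref{lem-spread}(a) and (b). Thus $Y$ and $T\setminus Y$ are both mixed and admissible, and one of them is small by Lemma \ref{lem-spread}(c).

(b): The first two inequalities follow from Lemmas \ref{lem-omega}(a) and \ref{lem-spread}. Note that $j\leq p-1$, as $K$ is admissible. Suppose that $j\geq t$, and put $\Delta=1-\xi^z$. We claim that
\begin{equation}\label{eq-gain}
\Delta^j\Phi(C)\in I^{\,j+|C|+p-1}.
\end{equation}
If $G'\leq G^p$, this holds because $\Delta\in I^p$ and $j\geq1$. If $G=H_p(m,n)$, then by \eqref{eq-ideal} and \eqref{eq-H}, each of the $j+|C|\geq p$ factors is the sum of a multiple of $\Delta$ and an element of $I^p$. Since $\Delta^p=0$, every nonzero term of the expanded product has a factor from $I^p$. This proves \eqref{eq-gain}.

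Next we choose a mixed $Q\subseteq T\setminus K$ with $|Q|=p$ and $\sigma(Q)\notin Z$. As $T\setminus K$ is large, it has a mixed subsequence of length $p$ and a further term $v$. If the sum of this subsequence lies in $Z$, we replace one of its terms not congruent to $v$ modulo $Z$ by $v$, and it remains mixed.

Let $U=T\setminus(K\cup Q)$. By \eqref{eq-gain} and $j\geq|K|-1$, we have
$$\Delta^j\Phi(C)\Phi(U)\in I^{\,|S|+j-|K|-1}\subseteq I^{\,d+1}=0.$$
Therefore the coefficient of $\xi^{cz-\sigma(K)}$ in $\Phi(C)\Phi(U)$, namely
\begin{equation}\label{eq-sum}
\sum_{W\subseteq U}(-1)^{|W|}P_{K\cup W}(c),
\end{equation}
has vanishing $j$-th difference. So it is a polynomial in $c$ of degree less than $j$.

Suppose that $K\cup W$ is admissible for some nonempty $W\subseteq U$. Then it is large, by the maximality of $K$. Its complement in $T$ has sum in $Z$, so it properly contains $Q$ and is large too. This contradicts Lemma \ref{lem-spread}(c). Hence \eqref{eq-sum} equals $P_K(c)$. Having $j$ zeros, $P_K$ must vanish identically, although $K$ is admissible.
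\end{proof}

If $G'\leq G^p$, then $t=1$ and Lemma \ref{lem-count} is already a contradiction. So we now assume that $G=H_p(m,n)$, and we put
$$d_0=\dd(G/G')=d-(p-1)\quad\text{and}\quad \ell=d_0-p+2.$$
Then $t\leq p$ and $|T|\geq d_0+2+t$. Also $d_0\geq 2p-2$, with equality only if $Z=G'$. An \emph{atom} will mean a subsequence of $T$ whose image in $G/G'$ is a minimal zero-sum sequence. By \eqref{eq-index}, a commutative atom has length at most $\ell$, and any $\ell$ commuting terms of $T$ contain an atom.

\begin{lemma}\label{lem-types}
Let $K$ be a maximal small subsequence and let $B=T\setminus K$. Then $|K|=t$, \ $|B|=d_0+2$, and $K$ has one of the following types.
\begin{itemize}
\item[I.] $t=p$, and $B$ contains a commutative atom of length $\ell$ whose complement in $B$ is small.
\item[II.] $t=p$, \ $Z=G'$, and every nonempty proper balanced subsequence of $B$ is small of length $p$.
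\item[III.] $B=X_1\bdot X_2$, where $X_1$ and $X_2$ are atoms of length at least $p$ lying in distinct maximal abelian subgroups $A_1$ and $A_2$, and $B\setminus\{a,b\}$ contains no atom for any $a\in X_1$ and $b\in X_2$.
\end{itemize}
\end{lemma}

\begin{proof}
The sequence $B$ is mixed. Since $|K|\leq t$, we have
\begin{equation}\label{eq-B}
|B|\geq d_0+2=\ell+p\geq 2p,
\end{equation}
and $|B|=d_0+2$ forces $|K|=t$. Let $X$ be a nonempty proper balanced subsequence of $B$, which exists by \eqref{eq-B}. Both $K\cup X$ and $T\setminus X$ are admissible and properly contain $K$, so both are large. By Lemma \ref{lem-spread}(c),
\begin{equation}\label{eq-both}
\text{each of $X$ and $B\setminus X$ is commutative or small.}
\end{equation}

\noindent\textbf{Case 1:} $B$ contains no commutative atom.

Then every $X$ as above is small. Any commutative subsequence of $B$ has length less than $\ell\leq|B\setminus X|$, so $B\setminus X$ is small too. Thus $|B|\leq 2t\leq 2p$, and equality holds throughout \eqref{eq-B}. This is type II.

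\medskip
\noindent\textbf{Case 2:} $B\setminus X$ is small for some commutative atom $X\subseteq B$.

Then $|B|\leq\ell+t$, and \eqref{eq-B} gives type I.

\medskip
\noindent\textbf{Case 3:} Neither of the above holds.

By \eqref{eq-both}, $B=X_1\bdot X_2$ with $X_1$ a commutative atom and $X_2$ commutative. They lie in distinct maximal abelian subgroups $A_1$ and $A_2$, and $|X_2|\geq p$ by \eqref{eq-B}. Let $a\in X_1$ and $b\in X_2$, and suppose that $B\setminus\{a,b\}$ contains an atom $X$. Then $B\setminus X$ is mixed, hence small. Since Case 2 fails, $X$ is small too. So $d_0=2p-2$ and $G/G'=A_1/Z\oplus A_2/Z$. But then $X\cap X_1$ is a nonempty proper balanced subsequence of the atom $X_1$, which is impossible.

Thus $B\setminus\{a,b\}$ contains no atom, whence $|B|=d_0+2$. The sequence $B\setminus\{a\}$ does contain an atom, and this atom includes every $b\in X_2$. It is commutative or has length at most $p$, so it equals $X_2$. Finally, $|X_2|\leq\ell$ gives $|X_1|\geq p$. This is type III.
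\end{proof}

Equality now holds throughout Lemma \ref{lem-count}(b). This has the following consequence, which we will use against each of the three types.

\begin{lemma}\label{lem-swap}
Let $k$ be a term of a small subsequence. There is no nonempty balanced $X\subseteq T$ such that $T\setminus X$ is mixed and all terms of $X$ lie in $k+G'$.
\end{lemma}

\begin{proof}
Let $K$ be a maximal small subsequence containing $k$. Since $|K|=t$, the zero set of $P_K$ is exactly $\Omega(K)$, a nonempty proper subset of $\F_p$. Suppose that $g\in K$ and $g'\in T\setminus K$ satisfy $g'=g+\gamma z$. Let $K'$ arise from $K$ by exchanging $g$ for $g'$. Then $\Omega(K')=\Omega(K)$ and $P_{K'}(c)=P_K(c-\gamma)$. Lemma \ref{lem-spread} gives $\Omega(K)-\gamma\subseteq\Omega(K)$, so $\gamma=0$.

Now let $X$ be as in the statement. Its length is a multiple of $p$, because $k\notin Z$. As $K$ is mixed with $|K|\leq p$, some term of $X$ lies outside $K$. By the previous paragraph, all terms of $X$ are equal to $k$. Hence $\sigma(X)\in pG^+\cap G'=\{0\}$ and $P_X(0)=1$. This contradicts Lemma \ref{lem-spread}(a) and (b).
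\end{proof}

The polynomial step in the next proof is an easy case of the result of Balandraud and Girard \cite{BG}, that a long sequence over $\F_p$ is determined up to a scalar by its zero-sum subsequences.

\begin{lemma}\label{lem-typeI}
No maximal small subsequence has type I.
\end{lemma}

\begin{proof}
Suppose that $K$ has type I. Let $X\subseteq T\setminus K$ be an atom of length $\ell$ in the maximal abelian subgroup $A$. Equality holds in \eqref{eq-index} for $A/G'\leq G/G'$, so $A/G'$ is cyclic of order $\ell$, and all terms of $X$ map to one generator. By Lemma \ref{lem-swap}, no small subsequence meets $X$.

Let $R$ consist of the terms of $T$ outside $A$, so $|R|>p$. Consider any $Y\subseteq T\setminus X$ that has $\sigma(Y)\in A$ and contains some but not all terms of $R$. There is a proper subsequence $X'$ of $X$ such that $Y\cup X'$ is balanced. If $X'$ were nonempty, then $Y\cup X'$ and its complement in $T$ would both be mixed and admissible, and both would meet $X$. So both would be large, contrary to Lemma \ref{lem-spread}(c). Therefore every such $Y$ is balanced.

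Any $p$ terms of $R$ contain such a $Y$. A term of $T\setminus X$ lying in $A$ could be added to $Y$, and would thus lie in $G'$, which is impossible. Hence $T\setminus X=R$.

Choose coordinates on $V$ in which $A/Z$ is the first axis. Let the terms of $R$ have images $(\lambda_i,\mu_i)$, where $\mu_i\neq0$. For any set $J$ of $p$ indices, we have shown that the polynomial
$$\Big(\sum_{i\in J}\lambda_iy_i\Big)\Big(1-\Big(\sum_{i\in J}\mu_iy_i\Big)^{p-1}\Big)$$
vanishes on $\{0,1\}^J$. Its degree is at most $p$, so the coefficient of $\prod_{i\in J}y_i$ is zero. This says that $\sum_{i\in J}\lambda_i/\mu_i=0$. Since $|R|>p$, all the ratios $\lambda_i/\mu_i$ are equal. Thus $R$ is commutative, although it contains $K$.
\end{proof}

\begin{lemma}\label{lem-typeII}
No maximal small subsequence has type II.
\end{lemma}

\begin{proof}
Suppose that $K_1$ has type II. Then $G/G'=V$, and we describe terms by their images in $V$. We have $T=K_1\bdot K_2\bdot K_3$, where each $K_i$ is balanced and small of length $p$, hence maximal. The complement of each $K_i$ splits into two mixed balanced sequences, which rules out type III. By Lemma \ref{lem-typeI}, all three have type II. So for $i\neq j$, every nonempty proper zero-sum subsequence $X$ of $K_i\bdot K_j$ is small of length $p$. It is then a minimal zero-sum sequence, and $|\Omega(X)|=p-1$ by Lemma \ref{lem-count}(b). By Lemma \ref{lem-omega}(b),
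\begin{equation}\label{eq-shape}
\text{every such $X$ is mixed and has the form }x^{[p-2]}\bdot y\bdot y'.
\end{equation}
Write $K_i=x_i^{[p-2]}\bdot y_i\bdot y_i'$, where $y_i+y_i'=2x_i$ and $y_i\notin\la x_i\ra$.

It suffices to show that some $x_j$ occurs in all three $K_i$. Indeed, its $p-2$ copies in $K_j$ and one copy from each of the other two then form a balanced sequence with mixed complement, contrary to Lemma \ref{lem-swap}.

If $p=3$, each $K_i$ consists of the three points of a nonzero coset of a line. Were the cosets $K_i$ and $K_j$ different, $K_j$ would meet $-K_i$, contrary to \eqref{eq-shape}. So the three cosets coincide, and we are done.

Let $p\geq5$ and $i\neq j$. Then $x_i$ and $x_j$ are independent, since $2p-4\geq p$ terms on a line would contain a commutative zero-sum subsequence.

\medskip
\noindent\textbf{Claim A:} If $y_i-y_i'\notin\la x_j\ra$, or if $x_i$ occurs in $K_j$, then $x_j$ occurs in $K_i$.

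\begin{proof}[Proof of Claim A]
Write $y_i=-ux_i-vx_j$ with $0\leq u\leq p-1$ and $1\leq v\leq p-1$. After interchanging $y_i$ and $y_i'$ if necessary, $v\leq p-2$. We have $u=p-1$ only if $y_i-y_i'\in\la x_j\ra$, and then $K_j$ supplies another copy of $x_i$. Hence $y_i\bdot x_i^{[u]}\bdot x_j^{[v]}$ is a proper zero-sum subsequence of $K_i\bdot K_j$. As $y_i\notin\{x_i,x_j\}$, \eqref{eq-shape} shows that $(u,v)$ is $(p-2,1)$ or $(1,p-2)$. In the second case, $y_i'=3x_i-2x_j$, and $y_i'\bdot x_i^{[p-3]}\bdot x_j^{[2]}$ violates \eqref{eq-shape}. In the first case, $y_i'=x_j$.
\end{proof}

By Claim A, the relation ``$x_j$ occurs in $K_i$'' is symmetric, so it defines a graph on $\{1,2,3\}$. The nonzero vector $y_i-y_i'$ lies on at most one of the lines $\la x_j\ra$, so Claim A also shows that no vertex is isolated. Some vertex $j$ is therefore adjacent to both others, as required.
\end{proof}

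\begin{lemma}\label{lem-typeIII}
No maximal small subsequence has type III.
\end{lemma}

\begin{proof}
Suppose that $K$ has type III, and use the notation of Lemma \ref{lem-types}. For $a\in X_1$ and $b\in X_2$, the image of $B\setminus\{a,b\}$ in $G/G'$ is zero-sum free of length $d_0$, so \eqref{eq-full} applies to it.

If $a'$ is another term of $X_1$, then $a'\equiv\lambda a\bmod Z$ for some $\lambda$. Since $Z/G'=p(G/G')$, Theorem \ref{thm-olson} and \eqref{eq-ideal} give
$$\Phi(B\setminus\{a,b\})=\lambda\,\Phi(B\setminus\{a',b\})\quad\text{in }\F_p[G/G'].$$
By \eqref{eq-full}, $\lambda\equiv1\bmod p$. Thus all terms of $X_1$ are congruent modulo $Z$, and the same holds for $X_2$.

Let $k\in K$, \ $a\in X_1$ and $b\in X_2$. By \eqref{eq-full}, there is some $W\subseteq B\setminus\{a\}$ with $b\in W$ and $\sigma(W)\equiv k\bmod G'$. The sequence $(K\setminus\{k\})\cup W$ is mixed and admissible. If $k\not\equiv b\bmod G'$, then $|W|\geq2$, so this sequence has more than $t$ terms and must be large. By Lemma \ref{lem-spread}(c), its complement $Y=\{k\}\cup(B\setminus W)$ is commutative or small. Since $Y$ contains $k$ and $a$, we conclude that
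\begin{equation}\label{eq-Y}
\text{$Y$ is small whenever $k\notin A_1$ and $k\not\equiv b\bmod G'$.}
\end{equation}

Suppose that $k\in A_2$. Then all terms of $Y$ lie in $A_1\cup A_2$, and $\sigma(Y)\in Z$. So the nonempty sequence $Y\cap X_1$ has sum in $Z$, and its length is a multiple of $p$. Hence $|Y|>p$, and \eqref{eq-Y} forces $k\equiv b\bmod G'$. As $b\in X_2$ was arbitrary, this contradicts Lemma \ref{lem-swap} for $X=X_2$. By symmetry, $K$ has no term in $A_1\cup A_2$. In other words, no term of $K$ commutes with a term of $T\setminus K$. By Lemmas \ref{lem-typeI} and \ref{lem-typeII}, this conclusion applies to every maximal small subsequence.

Now \eqref{eq-Y} shows that $Y$ is small for any choice of $k$, $a$ and $b$. Let $K'\supseteq Y$ be a maximal small subsequence. Since $|K'|\leq p\leq|X_1|$ and $k\in K'$, some term of $X_1$ lies outside $K'$. It commutes with $a\in K'$, a contradiction.
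\end{proof}

The results of the introduction now follow.

\begin{proof}[Proof of Theorems \ref{thm-general} and \ref{thm-main}]
By R\'edei's classification, a group as in Theorem \ref{thm-general} satisfies $G'\leq G^p$ or is isomorphic to some $H_p(m,n)$. Lemma \ref{lem-lower} gives $\DD(G)\geq\dd(G^+)+2$. Suppose that there is a longer minimal product-one sequence. By Lemma \ref{lem-count}(a), it has a maximal small subsequence. If $G'\leq G^p$, this contradicts Lemma \ref{lem-count}(b). If $G=H_p(m,n)$, it contradicts Lemmas \ref{lem-types}, \ref{lem-typeI}, \ref{lem-typeII} and \ref{lem-typeIII}. This proves Theorem \ref{thm-general}.

By Theorem \ref{thm-olson}, $\dd(G^+)$ equals $p^m+p^n-2$ for $M_p(m,n)$ and $p^m+p^n+p-3$ for $H_p(m,n)$, which gives Theorem \ref{thm-main}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor-sharp}]
For the prime $2$, the bound is that of Theorem \ref{thm-old}, and it is attained by the dihedral group of order $8$, for which $\DD(G)=6$ \cite{DavI}. Let $p$ be odd, and let $H\leq G$ be minimal non-abelian. By \cite[Theorem 3.2]{DavI}, we have $\DD(G)\leq|G:H|\,\DD(H)$. By Theorem \ref{thm-main}, the ratio $\DD(H)/|H|$ is
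$$\frac1{p^n}+\frac1{p^m}\leq\frac{p+1}{p^2}\qquad\text{or}\qquad\frac{p^m+p^n+p-1}{p^{m+n+1}}\leq\frac{3p-1}{p^3}<\frac{p+1}{p^2},$$
according as $H$ is $M_p(m,n)$ or $H_p(m,n)$. Equality holds for $G=M_p(2,1)$.
\end{proof}

\end{document}
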